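\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=29mm]{geometry}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Var}{Var}

\title{Small subset sums by random elimination:\\ a short proof of the sharp bound and its equality cases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A zero-sum family in the Euclidean unit ball of $\R^n$ has subfamilies of every size whose sum has squared norm at most $\lfloor(n+1)^2/4\rfloor/n$. Pinasco deduced this sharp bound from a rounding inequality of Tinarrage and found all the families that attain it for $n\ge3$. We give a short, self-contained proof of both results. The variational argument behind the rounding inequality is replaced by a variance recursion for Till\'e's sampling procedure, which deletes one random index at a time. Equality is read off from the last deletion, and the extremal families are found by moving along an edge of a polytope.
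\end{abstract}

\section{Introduction}

How short can the sum of a prescribed number of vectors be made, when they are taken from a family with sum zero? Write $v_A=\sum_{i\in A}v_i$, and let $B_2^n$ be the Euclidean unit ball of $\R^n$. Following Ambrus, B\'ar\'any and Grinberg \cite{abg}, denote by $T(B_2^n)$ the supremum of $\min_{|A|=k}\norm{v_A}$ over all finite families $v_1,\ldots,v_m\in B_2^n$ with sum zero, repetitions being allowed, and all integers $0\le k\le m$. They showed that $T(B_2^n)$ has order $\sqrt n$.

Their lower bound comes from the regular simplex. Throughout, we say that $u_1,\ldots,u_p$ form a \emph{unit regular simplex} if they are unit vectors with $\ip{u_i}{u_j}=-1/(p-1)$ for $i\ne j$. Such vectors add up to zero, and any $q$ of them have a sum of squared norm
\[
 R(p,q)=\frac{q(p-q)}{p-1}.
\]
Pinasco \cite[Theorem 1.1]{pinasco} showed that this example is optimal and described all the cases of equality.

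\begin{theorem}[Pinasco]\label{th:main}
Put $L_n=\lfloor(n+1)^2/4\rfloor/n$.

\medskip
\noindent\textup{(i)} For every $n\ge1$ we have $T(B_2^n)^2=L_n$.

\medskip
\noindent\textup{(ii)} Suppose that $n\ge3$, and write $p=n+1$, $r=\lfloor p/2\rfloor$. A zero-sum family $v_1,\ldots,v_m\in B_2^n$ and an integer $0\le k\le m$ satisfy $\min_{|A|=k}\norm{v_A}^2=L_n$ exactly in the following two cases, where $u_1,\ldots,u_p$ is a unit regular simplex and $c\ge1$.
\begin{enumerate}
\item Each $u_i$ occurs $c$ times, there are no other members, and $k$ is congruent to $r$ or to $p-r$ modulo $p$.
\item Each $u_i$ occurs $c$ times, there is exactly one other member and it is zero, $n$ is even, and $k\equiv r+1\pmod p$.
\end{enumerate}
\end{theorem}

As explained in \cite{pinasco}, part (i) results from combining a reduction in \cite{abg} with a rounding inequality of Tinarrage \cite[Lemma 7]{tinarrage}, and the difficulty lies in that inequality. The proofs of it in \cite{tinarrage} and \cite{pinasco} both pass to a worst configuration of vectors and coefficients, obtain weights from a separation theorem, and analyze a matrix identity satisfied by these weights.

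We obtain it instead by induction from the following probabilistic statement. For a random vector $Z$ we write $\Var(Z)=\E\norm{Z-\E Z}^2$. A random subset $S$ of $\{1,\ldots,p\}$ has \emph{marginals} $x$ if $\PP(i\in S)=x_i$ for every $i$.

\begin{theorem}\label{th:law}
Let $p\ge2$, and let $x\in(0,1]^p$ have integer coordinate sum $q$. There is a random $q$-element set $S$ with marginals $x$ such that
\[
 \Var(u_S)\le R(p,q)
\]
whenever $u_1,\ldots,u_p$ lie in the unit ball of a real Hilbert space.
\end{theorem}

This bound is also known. It is derived from the rounding inequality in \cite[Theorem 1.2]{pinasco}, by means of convex envelopes and minimax, and, with a law that may depend on the vectors, by He and Ma \cite[Lemma 2.1]{hema}. Our contribution is to show that an explicit classical law, the elimination procedure of Till\'e \cite{tille}, satisfies it for an elementary reason. None of the cited results is assumed in the proofs below.

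\subsection*{Idea of the proof}
\emph{The reduction.} As in \cite{abg}, we allow fractional selections and take a vertex of the polytope of those with sum zero. At most $n+1$ coefficients then remain to be rounded.

\emph{The rounding inequality.} Scale the marginals up, truncating at one, until they add up to $q+1$. Take a random set with the new marginals, and delete one of its elements so as to restore the old ones. The deleted vector has variance at most one and is positively correlated with the sum from which it is removed. As a result the variance after the deletion is at most $1+\frac{q-1}{q+1}$ times the variance before it, in the sense that
\[
 V_q\le 1+\frac{q-1}{q+1}\,V_{q+1},
\]
where $V_j$ is the variance for the set of size $j$. The numbers $R(p,q)$ satisfy the same recursion with equality.

\emph{The extremal families.} If a family attains $L_n$, then at \emph{every} vertex of the polytope the vectors with fractional coefficients form a unit regular simplex. Comparing two adjacent vertices shows that any other member of the family repeats a vertex of the simplex or is zero. What is left is a count of multiplicities.

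\section{Preliminaries}

\subsection{Affine reduction}

Given a zero-sum family $v_1,\ldots,v_m\in B_2^n$ and an integer $0\le k\le m$, put
\[
 M=\min_{|A|=k}\norm{v_A}^2,\qquad
 P=\Bigl\{z\in[0,1]^m:\ \sum_iz_i=k,\ \sum_iz_iv_i=0\Bigr\}.
\]
The polytope $P$ is nonempty, as it contains $(k/m)\one$. For $z\in P$ let $J(z)=\{i:0<z_i<1\}$. The next lemma is the reduction of \cite{abg}.

\begin{lemma}\label{lem:affine}
Let $z$ be a vertex of $P$ and $J=J(z)$. The vectors $v_i$, $i\in J$, are affinely independent, so that $|J|\le n+1$. Moreover $q=\sum_{i\in J}z_i$ is an integer, and
\[
 M\le\Bigl\|v_F-\sum_{i\in J}z_iv_i\Bigr\|^2\qquad\text{for every }F\subseteq J\text{ with }|F|=q.
\]
\end{lemma}

\begin{proof}
An affine dependence would be a nonzero $h\in\R^m$, supported on $J$, with $\sum_ih_i=0$ and $\sum_ih_iv_i=0$. Then $z\pm\varepsilon h\in P$ for small $\varepsilon$, and $z$ would not be a vertex. Now let $A_0=\{i:z_i=1\}$. The equations defining $P$ give $q=k-|A_0|$ and $v_{A_0}=-\sum_{i\in J}z_iv_i$, so the inequality follows by taking $A=A_0\cup F$.
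\end{proof}

\subsection{The regular simplex}

If $u_1,\ldots,u_p$ is a unit regular simplex and $t_1,\ldots,t_p$ are real, expanding the square gives
\begin{equation}\label{eq:simplex}
 \Bigl\|\sum_it_iu_i\Bigr\|^2=\frac{p\sum_it_i^2-\bigl(\sum_it_i\bigr)^2}{p-1}.
\end{equation}
In particular, $\sum_it_iu_i=0$ if and only if all the $t_i$ are equal. We shall also use the identities
\begin{equation}\label{eq:R}
 R(p,q)=q-\frac{q(q-1)}{p-1}=1+\frac{q-1}{q+1}\,R(p,q+1).
\end{equation}
By the first one, $R(p,q)$ is nondecreasing in $p$, and strictly increasing if $q\ge2$. For $p=n+1$, the maximum of $R(p,q)$ over the integers $q$ is $L_n$, and it is attained only at $q=\lfloor p/2\rfloor$ and $q=\lceil p/2\rceil$.

\section{The rounding inequality}

\begin{theorem}\label{th:round}
Let $x\in(0,1)^p$ have integer coordinate sum $q$, and let $u_1,\ldots,u_p$ lie in the unit ball of a real Hilbert space. Then
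\begin{equation}\label{eq:round}
 \min_{|F|=q}\Bigl\|u_F-\sum_ix_iu_i\Bigr\|^2\le R(p,q).
\end{equation}
If equality holds, $2\le q\le p-2$ and the $u_i$ are affinely independent, then $x=(q/p)\one$ and the $u_i$ form a unit regular simplex.
\end{theorem}

The inequality is Tinarrage's and the equality statement is part of \cite[Theorem 3.1]{pinasco}. Since $\E u_S=\sum_ix_iu_i$ when $S$ has marginals $x$, inequality \eqref{eq:round} is immediate from Theorem~\ref{th:law}, which we prove first.

\subsection{Eliminating one index}

\begin{proof}[Proof of Theorem~\ref{th:law}]
We fix $p$ and use downward induction on $q$. For $q=p$ take $S=\{1,\ldots,p\}$; the variance is $0=R(p,p)$.

Let $1\le q<p$. Choose $\rho\in(0,1)$ so that the numbers
\[
 x_i^+=\min\Bigl\{1,\frac{x_i}{1-\rho}\Bigr\}
\]
add up to $q+1$. This is possible because their sum is continuous in $\rho$, equals $q$ at $\rho=0$, and equals $p$ for $\rho$ close to $1$. From $q+1\le q/(1-\rho)$ we get
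\begin{equation}\label{eq:rho}
 \rho\ge\frac1{q+1}.
\end{equation}
Let $S^+$ be the random $(q+1)$-element set that the induction hypothesis provides for $x^+$, and let $\eta_i$ be the indicator of the event $i\in S^+$. Put $w_i=1-x_i/x_i^+\ge0$. With probability one,
\begin{equation}\label{eq:key}
 w_i\eta_i=(x_i^+-x_i)+\rho\,(\eta_i-x_i^+).
\end{equation}
Indeed, if $x_i^+<1$, then $w_i=\rho$ and $x_i^+-x_i=\rho x_i^+$. If $x_i^+=1$, then $\eta_i=1$ and both sides equal $1-x_i$.

Summing \eqref{eq:key} over $i$ gives $\sum_{i\in S^+}w_i=1$. Given $S^+$, we may therefore pick $I\in S^+$ with $\PP(I=i\mid S^+)=w_i\eta_i$, and we set $S=S^+\setminus\{I\}$. Since
\[
 \PP(I=i)=w_ix_i^+=x_i^+-x_i,
\]
the set $S$ has marginals $x$. Its law does not involve the vectors.

Multiplying \eqref{eq:key} by $u_i$ and summing gives
\[
 \E(u_I\mid S^+)=\E u_I+\rho\,(u_{S^+}-\E u_{S^+}),
\]
and hence $\E\ip{u_{S^+}-\E u_{S^+}}{u_I-\E u_I}=\rho\Var(u_{S^+})$. Now expand the variance of $u_S=u_{S^+}-u_I$. Using \eqref{eq:rho}, the bound $\Var(u_I)\le\E\norm{u_I}^2\le1$, the induction hypothesis and \eqref{eq:R}, we obtain
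\begin{equation}\label{eq:rec}
\begin{aligned}
 \Var(u_S)&=(1-2\rho)\Var(u_{S^+})+\Var(u_I)\\
 &\le\frac{q-1}{q+1}\Var(u_{S^+})+1
 \ \le\ \frac{q-1}{q+1}\,R(p,q+1)+1=R(p,q).
\end{aligned}
\end{equation}
This completes the induction.
\end{proof}

\subsection{Equality}

\begin{proof}[Proof of the equality statement in Theorem~\ref{th:round}]
Equality in \eqref{eq:round} implies $\Var(u_S)\ge R(p,q)$, so both inequalities in \eqref{eq:rec} are equalities. As $2\le q\le p-2$, the second gives $\Var(u_{S^+})=R(p,q+1)>0$. The first then gives $\rho=1/(q+1)$ and $\Var(u_I)=1$. For this value of $\rho$ we have $x_i^+\le(q+1)x_i/q$, and both sides add up to $q+1$, so they agree for every $i$. Thus $\PP(I=i)=x_i/q>0$. From $1=\Var(u_I)=\E\norm{u_I}^2-\norm{\E u_I}^2$ we conclude that
\[
 \norm{u_1}=\cdots=\norm{u_p}=1,\qquad\sum_ix_iu_i=0.
\]
Replacing $(x,q)$ by $(\one-x,p-q)$ and each $F$ by its complement changes neither side of \eqref{eq:round}. Hence also $\sum_i(1-x_i)u_i=0$. So $x/q$ and $(\one-x)/(p-q)$ are both barycentric coordinates of the origin. By affine independence they coincide, which means that $x=(q/p)\one$. In particular $\sum_iu_i=0$.

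For constant marginals every deletion in our construction is uniform, so $S$ is a uniformly random $q$-element set. The minimum and the mean of $\norm{u_S}^2$ are both $R(p,q)$, and therefore $\norm{u_F}^2=R(p,q)$ whenever $|F|=q$. We finish as in \cite[Section 3.5]{pinasco}. Fix $i\ne j$. If $H$ has $q-1$ elements and contains neither $i$ nor $j$, then $\norm{u_H+u_i}=\norm{u_H+u_j}$, that is, $\ip{u_H}{u_i-u_j}=0$. Thus any $q-1$ of the $p-2$ numbers $\ip{u_\ell}{u_i-u_j}$, $\ell\ne i,j$, add up to zero. Because $0<q-1<p-2$, these numbers are all equal, and hence all zero. So for each $\ell$ the product $\ip{u_\ell}{u_i}$ is the same for all $i\ne\ell$, and $\ip{u_\ell}{\sum_iu_i}=0$ shows that it is $-1/(p-1)$.
\end{proof}

\begin{remark}
The law of $S$ is that of Till\'e's elimination procedure \cite{tille}. The deletion step occurs earlier in Chao's sampling plan \cite{chao}; see \cite[Section 2.3]{cohen} for the relation between the two. A probabilistic approach was considered by Tinarrage, who reports in the introduction of \cite{tinarrage} that pivotal sampling did not yield the sharp constant. The closest precedent we know for \eqref{eq:rec} is the proof of \cite[Lemma 2.3]{hema}. There a uniformly chosen index is added to a random set obtained from Tinarrage's lemma, and the computation corresponds, after taking complements, to a single step with $\rho=1/(q+1)$. The point here is that Till\'e's step is available for all marginals and that the uniform step is its worst case, so the recursion can be started from the full set.
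\end{remark}

\begin{remark}
Zero marginals may be allowed in Theorem~\ref{th:law}: discard those indices and use the monotonicity of $R$ in $p$. The statement of \cite[Theorem 1.2]{pinasco} also includes a strict inequality for nonconstant $x$. That refinement plays no role in Theorem~\ref{th:main}, and we do not claim it for the law above.
\end{remark}

\section{The sharp bound}

\begin{proof}[Proof of Theorem~\ref{th:main}(i)]
Take any vertex $z$ of $P$, with $J$ and $q$ as in Lemma~\ref{lem:affine}. If $J$ is empty, then $M=0$. Otherwise $0<q<|J|\le n+1$, and Lemma~\ref{lem:affine} and Theorem~\ref{th:round} give
\begin{equation}\label{eq:chain}
 M\le\min_{F\subseteq J,\ |F|=q}\Bigl\|v_F-\sum_{i\in J}z_iv_i\Bigr\|^2\le R(|J|,q)\le R(n+1,q)\le L_n .
\end{equation}
For a unit regular simplex in $\R^n$ with $n+1$ vertices and $k=\lfloor(n+1)/2\rfloor$ we have $M=L_n$.
\end{proof}

\section{Extremal families}

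\begin{proof}[Proof of Theorem~\ref{th:main}(ii)]
Recall that now $p=n+1\ge4$, so that $L_n>1$. Suppose that $M=L_n$.

\emph{Every vertex of $P$ determines a simplex.} At any vertex $z$, the set $J=J(z)$ is nonempty and equality holds throughout \eqref{eq:chain}. The last equality gives $q\in\{r,p-r\}$, so $2\le q\le p-2$, and the preceding one then gives $|J|=p$. By the equality statement of Theorem~\ref{th:round},
\begin{equation}\label{eq:vertex}
 \text{$z$ is constant on $J(z)$, and the $p$ vectors $v_i$, $i\in J(z)$, form a unit regular simplex.}
\end{equation}
In particular $v_{J(z)}=0$.

\emph{Every other member is a vertex of the same simplex or is zero.} Fix a vertex $z$, put $J=J(z)$, and let $\ell\notin J$. The points of $P$ that agree with $z$ outside $J\cup\{\ell\}$ form a face of $P$, since the coordinates being fixed are $0$ or $1$. The vectors $v_i$, $i\in J$, are an affine basis of $\R^n$, so on this face the coordinates in $J$ are affine functions of the $\ell$th coordinate. They lie in $(0,1)$ at $z$, so the $\ell$th coordinate can be moved a little into $(0,1)$. The face is therefore an edge, and its other endpoint is a vertex $z'$ of $P$ with $z'_\ell\ne z_\ell$.

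By \eqref{eq:vertex}, $J(z')$ is a $p$-element subset of $J\cup\{\ell\}$. If it is obtained from $J$ by exchanging some $i$ for $\ell$, then $v_{J(z')}=v_J=0$ gives $v_\ell=v_i$. Otherwise $J(z')=J$. Then $z'-z$ is constant on $J$ and $v_J=0$, so
\[
 0=\sum_i(z'_i-z_i)v_i=(z'_\ell-z_\ell)v_\ell,
\]
and $v_\ell=0$.

\emph{The multiplicities.} Since the family has sum zero, \eqref{eq:simplex} shows that all the vertices $u_1,\ldots,u_p$ of the simplex occur the same number $c\ge1$ of times. Let $d\ge0$ be the number of zero vectors. It remains to decide which families of this form have $M=L_n$; the count is the one in \cite[Section 5]{pinasco}.

The number $j$ of nonzero vectors in a selection of size $k$ ranges over the nonempty set
\[
 K=\{k-d,\ldots,k\}\cap\{0,\ldots,cp\}.
\]
Write $j=bp+a$ with $0\le a<p$, and let $t_i$ be the number of selected copies of $u_i$. For fixed $j$, the expression \eqref{eq:simplex} is smallest when $a$ of the $t_i$ equal $b+1$ and the others equal $b$. This choice is available because $j\le cp$, and it has squared norm $R(p,a)$. Hence $M=L_n$ if and only if every $j\in K$ is congruent to $r$ or $p-r$ modulo $p$.

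This condition holds in both cases of the theorem. Conversely, it implies that $K$ contains neither $0$ nor $cp$, so $K$ consists of all the $d+1$ consecutive integers $k-d,\ldots,k$. If $p$ is even, then $r=p-r$, so $d=0$ and $k\equiv r\pmod p$. If $p$ is odd, then $p-r=r+1$, so either $d=0$ and $k$ has one of these two residues, or $d=1$ and $k\equiv r+1\pmod p$. These are the two cases listed.
\end{proof}

\section*{Use of AI tools}
This note was written by a large language model. The proofs do not rely on machine computation.

\end{document}
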